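\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcs}{\mathcal{S}}
\newcommand{\ep}{\epsilon}

\title{Maximum-Norm Stability of Least Squares Projections\\
onto Vector Splines with Componentwise Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
We consider least squares approximation of an $\R^d$-valued function by splines, where every component has its own knot sequence and the components are coupled through a positive definite weight matrix.
We prove that, if the components have a common order, the projector is bounded in the maximum norm by a constant that does not depend on the knots.
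This extends Shadrin's solution of de Boor's conjecture from one component to any number of components.
The coupling destroys total positivity, and we replace it by a convexity identity and an induction on the number of components.
The bound persists for continuous matrix weights.
We also show that the common order is necessary for $d\geq3$: if the orders are not all equal, the bound fails for some constant weight.
Consequences are given for varying coefficient models and for nonsynchronously observed processes in any dimension.

\section{Introduction}

Let $d$ be a positive integer.
For $1\leq l\leq d$, let $\mcs_{k_l}(\Delta_l)$ be the space of splines of order $k_l$ with knot sequence $\Delta_l$, and let $W$ be a positive definite $d\times d$ matrix, which may depend on $t$.
For an $\R^d$-valued function $f$, let $P^W_\Delta f$ be the minimizer of
\begin{equation}\label{ls}
\int (f-s)^\top W(f-s)\,dt,\qquad s\in \mcs_{k_1}(\Delta_1)\times\cdots\times\mcs_{k_d}(\Delta_d).
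\end{equation}
We ask whether $P^W_\Delta$ is bounded in the maximum norm uniformly over all knot sequences.
No relation among $\Delta_1,\dots,\Delta_d$ is imposed, so the components may be resolved on entirely different scales.

For $d=1$ and $W=1$, this is the conjecture of de Boor~\cite{deb73}.
It was proved by Shadrin~\cite{sha01}, and von Golitschek~\cite{gol14} later shortened the proof.
The theorem underlies the almost everywhere convergence of spline projections with arbitrary knots (Passenbrunner and Shadrin~\cite{pas-sha14}).
Keryan and Passenbrunner~\cite{ker-pas20} extended it to continuous scalar weights and to Chebyshevian splines.
If $W$ is constant and either $W$ is diagonal or all components use the same spline space, then \eqref{ls} splits into scalar problems, and nothing further is needed.

Coupled problems with different knots occur in several fields.
In spline regression, maximum-norm stability controls the pointwise bias (Huang~\cite{hua03}), and varying coefficient models lead to \eqref{ls}.
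The theory of Huang, Wu and Zhou~\cite{hua-etal04} for these models works with quasi-uniform knots of comparable mesh sizes.
Multi-mesh finite element methods refine each unknown of a system separately (Witkowski and Voigt~\cite{wit-voi10}).
For $k_l=1$, the Gram matrix of \eqref{ls} is the covariance matrix of nonsynchronously observed increments.
In that setting, the case $d=2$ with arbitrary knots is contained in the proof of Lemma~5.6 of Ogihara and Uehara~\cite{ogi-ueh26}, which sums a Neumann series.
We have not found the general question stated as a formal conjecture.
As far as we know, however, it has been open for general $W$ both for two components of order at least two and for three components of order one.
The Gram matrix is not totally positive, which rules out the scalar proofs, and the Neumann series is useful only under a diagonal dominance condition.

We answer the question affirmatively for every $d$, every common order and every constant or continuous weight.
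For $d\geq3$ we also prove the converse, so that the bound holds for all constant weights if and only if the orders coincide.
For $d=2$ we prove that it can fail when the orders differ by at least two.
The only pattern of orders that we leave undecided is $d=2$ with $|k_1-k_2|=1$.

The proof has two ingredients.
First, the kernel of the projector is the $k$-th derivative of a vector null spline, and the squared length of this derivative is the second derivative of a local quadratic expression.
Quadratic expressions in the derivatives of scalar null splines are also central in~\cite{sha01}.
The one used here needs no sign pattern and therefore survives the coupling.
Second, we cut the line into minimal blocks on which every component has enough knots, and we treat each block by induction on $d$.
This device is borrowed from the theory of products of projections; see Meshulam~\cite{mes96} and G\"unt\"urk and Thao~\cite{gun-tha19}.
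The argument does not use the scalar theorem.

Section~\ref{main-section} fixes the notation and states the stability theorems.
Section~\ref{order-section} concerns unequal orders, and Section~\ref{appl-section} gives two applications.
All proofs are collected in Section~\ref{proofs-section}, apart from two elementary lemmas in the appendix.

\section{Main results}\label{main-section}

A knot sequence of order $k$ is a finite nondecreasing sequence $t_1\leq\cdots\leq t_n$ in which no value occurs more than $k$ times.
Its spline space is the span of the B-splines $N_1,\dots,N_{n-k}$ of degree $k-1$, regarded as functions on $\R$.
This space is $\{0\}$ if $n\leq k$.
We call the sequence \emph{clamped} if it lies in $[0,1]$ and both $0$ and $1$ occur $k$ times.
Clamped sequences give the usual spline spaces on $[0,1]$.

For $\Delta=(\Delta_1,\dots,\Delta_d)$, let $\mcs(\Delta)=\prod_l\mcs_{k_l}(\Delta_l)$, and let $\langle f,g\rangle_W=\int f^\top Wg\,dt$.
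For locally integrable $f$, the projection $P^W_\Delta f$ is the unique $s\in\mcs(\Delta)$ with $\langle f-s,\sigma\rangle_W=0$ for all $\sigma\in\mcs(\Delta)$.
We write $|v|$ for the Euclidean norm of a vector and $\|f\|_p$ for the $L^p$ norm of $|f|$.
The corresponding operator norm is also denoted by $\|\cdot\|_p$.
Let $\kappa\geq1$.

\begin{description}
\item[Assumption (A1).] The orders coincide: $k_1=\cdots=k_d=k$.
\item[Assumption (A2).] $W$ is a constant symmetric matrix with eigenvalues in $[1,\kappa]$.
\item[Assumption (A3).] All knots lie in $[0,1]$, and $W$ is a continuous function on $[0,1]$ whose values are symmetric matrices with eigenvalues in $[1,\kappa]$.
\end{description}

Multiplying $W$ by a positive number does not change $P_\Delta^W$.
Hence (A2) covers every positive definite matrix, with $\kappa$ its condition number.

\begin{theorem}\label{main-thm}
Assume (A1) and (A2). There is a constant $C$, depending only on $k$, $d$ and $\kappa$, such that
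\[
\|P^W_\Delta\|_p\leq C
\]
for all knot sequences $\Delta_1,\dots,\Delta_d$ and all $1\leq p\leq\infty$.
\end{theorem}

\begin{theorem}\label{var-thm}
Assume (A1) and (A3). Then the conclusion of Theorem~\ref{main-thm} holds with a constant depending only on $k$, $d$, $\kappa$ and the modulus of continuity of $W$.
\end{theorem}

The coupling in these theorems may be arbitrarily strong, and the knots may be multiple and arbitrarily graded.
For $d=1$ we recover the theorem of~\cite{sha01} and its weighted form in~\cite{ker-pas20}.
The constants come from an induction on $d$, and we make no claim that they are sharp.

\section{Necessity of a common order}\label{order-section}

When $W$ is diagonal, the orders of the components play no role.
One might therefore expect (A1) to be a technical assumption.
The next result shows that it is not.

\begin{theorem}\label{order-thm}
Suppose that one of the following holds.
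\begin{enumerate}
\item[(a)] $d\geq3$, and $k_1,\dots,k_d$ are not all equal.
\item[(b)] $d\geq2$, and two of the orders differ by at least two.
\end{enumerate}
Then there is a constant positive definite matrix $W$ such that
$\sup_\Delta\|P^W_\Delta\|_\infty=\infty$,
where the supremum is taken over clamped knot sequences.
\end{theorem}

The counterexamples repeat a fixed group of knots on widely separated scales near the origin.
Each repetition multiplies the residual at the origin by a fixed matrix.
With unequal orders, this matrix can have an eigenvalue of modulus greater than one.
Together with Theorem~\ref{main-thm}, this yields the following characterization.

\begin{corollary}
Let $d\geq3$. Then $\sup_\Delta\|P^W_\Delta\|_\infty$ is finite for every constant positive definite $W$ if and only if $k_1=\cdots=k_d$.
\end{corollary}

\section{Applications}\label{appl-section}

We first consider the varying coefficient model $Y=X^\top\beta(T)+\varepsilon$.
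Here $X\in\R^d$, the variable $T$ has a density $\pi$ on $[0,1]$, $E[\varepsilon\mid X,T]=0$, and $X$ and $\varepsilon$ are square integrable.
Let $\beta$ be bounded, and let $\beta_\Delta$ minimize $E[(Y-X^\top s(T))^2]$ over $s\in\mcs(\Delta)$.

\begin{corollary}\label{vc-cor}
Assume (A1), and suppose that $W(t)=\pi(t)E[XX^\top\mid T=t]$ is continuous and positive definite on $[0,1]$.
There is a constant $C$, depending only on $k$ and $W$, such that for all clamped knot sequences
\[
\|\beta-\beta_\Delta\|_\infty\leq C\max_{1\leq l\leq d}\ \inf_{s\in\mcs_k(\Delta_l)}\|\beta_l-s\|_\infty .
\]
\end{corollary}

Thus the knots can be adapted to each coefficient function separately, and the approximation bias remains within a fixed factor of the best possible one.

Next, consider a square integrable $d$-dimensional L\'evy process with covariance matrix $\Sigma$ at time one.
Suppose that we observe the increments of its $l$-th component over consecutive intervals $I^l_1,I^l_2,\dots$, finitely many and of positive length.
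The covariance matrix ${\bf S}$ of all observed increments has the entries
$[{\bf S}]_{(l,i),(m,j)}=\Sigma_{lm}|I_i^l\cap I_j^m|$.

\begin{corollary}\label{cov-cor}
Suppose that the eigenvalues of $\Sigma$ lie in $[\lambda,\kappa\lambda]$ with $\lambda>0$.
There is a constant $C$, depending only on $d$ and $\kappa$, such that for every observation scheme
\[
\max_{l,i}\sum_{m,j}\big|[{\bf S}^{-1}]_{(l,i),(m,j)}\big|\,|I_j^m|\leq \frac{C}{\lambda}.
\]
\end{corollary}

In particular, the generalized least squares score for the drift gives a uniformly bounded weight to every increment, in any dimension.

\section{Proofs}\label{proofs-section}

\subsection{Preparation}

We use the following standard properties of B-splines; see de Boor~\cite{deb01}.
\begin{itemize}
\item We have $0\leq N_i\leq1$. If the knots converge to a knot sequence, the B-splines converge almost everywhere.
\item Inserting one knot enlarges the spline space, and the dimension increases by at most one.
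\item If the knots are simple, then $N_i^{(k)}$ is a linear combination of Dirac masses at $t_i,\dots,t_{i+k}$.
\item If the knots are simple and $u^{(k)}$ is a locally finite measure without atoms at the knots, then
\begin{equation}\label{peano}
\int N_i\,du^{(k)}=(k-1)!\,(t_{i+k}-t_i)\,[t_i,\dots,t_{i+k}]u,
\end{equation}
where the last factor is the divided difference.
\end{itemize}

It is convenient to absorb the weight into the geometry.
Let $H$ be a $d$-dimensional Euclidean space.
We call a basis $a_1,\dots,a_d$ of $H$ \emph{admissible} if its Gram matrix has eigenvalues in $[1,\kappa]$.
In that case
\begin{equation}\label{frame}
|v|^2\leq\sum_{l=1}^d(a_l\cdot v)^2\leq\kappa|v|^2\qquad(v\in H),
\end{equation}
and every subfamily is an admissible basis of its own span.
Choose a basis with Gram matrix $W$.
The map $f\mapsto\sum_lf_la_l$ changes pointwise norms by a factor between $1$ and $\sqrt\kappa$.
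It carries $P^W_\Delta$ to the unweighted orthogonal projector $P$ onto
\begin{equation}\label{S-def}
S=\sum_{l=1}^da_l\,\mcs_{k_l}(\Delta_l).
\end{equation}

In Sections~\ref{proofs-section}.1--\ref{kernel-subsection} we assume (A1) and fix an admissible basis.
The knots within each $\Delta_l$ are simple unless stated otherwise, although different sequences may share knots.
Constants denoted by $C,C_1,C_2$ depend only on $k$, $d$ and $\kappa$, and $C$ may change from line to line.

\begin{lemma}\label{prim-lem}
Let $U:\R\to H$ be such that $U^{(k)}$ is a locally finite measure without atoms at the knots.
\begin{enumerate}
\item[(i)] If $a_l\cdot U=0$ on $\Delta_l$ for every $l$, then $\int s\cdot dU^{(k)}=0$ for all $s\in S$.
\item[(ii)] If $\int s\cdot dU^{(k)}=0$ for all $s\in S$, then after adding an $H$-valued polynomial of degree less than $k$ we have $a_l\cdot U=0$ on $\Delta_l$ for every $l$.
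For each $\Delta_l$ with $n_l<k$ points, we may prescribe $k-n_l$ further zeros of $a_l\cdot U$ away from the atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{peano}, the orthogonality holds if and only if, for each $l$, all $k$-th divided differences of $a_l\cdot U$ at consecutive points of $\Delta_l$ vanish.
This means that $a_l\cdot U$ agrees on $\Delta_l$ with a polynomial of degree less than $k$.
If $n_l<k$, this polynomial can interpolate at $k-n_l$ further points.
The $d$ polynomials can be subtracted simultaneously, because $v\mapsto(a_l\cdot v)_l$ is an isomorphism from $H$ onto $\R^d$.
\end{proof}

\begin{lemma}\label{zero-lem}
Let $J$ be a compact interval on which $U^{(k)}$ is a measure of total variation $V$.
Suppose that each $a_l\cdot U$ has $k$ distinct zeros in $J$, none of them at an atom. Then
\[
|U^{(j)}|\leq C|J|^{k-1-j}V\quad\text{a.e.\ on }J,\qquad 0\leq j\leq k-1 .
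\]
\end{lemma}

\begin{proof}
Let $u=a_l\cdot U$.
The function $u$ has a zero in $J$.
For $1\leq j\leq k-1$, formula \eqref{peano} of order $j$ shows that $u^{(j)}$ integrates to zero against a B-spline supported in $J$.
Hence, for $0\leq j\leq k-1$, the function $|u^{(j)}|$ is bounded by the oscillation of $u^{(j)}$ on $J$.
This oscillation is at most $|a_l|V$ for $j=k-1$, and at most $|J|\,\|u^{(j+1)}\|_{L^\infty(J)}$ for $j<k-1$.
Downward induction on $j$ and \eqref{frame} give the claim.
\end{proof}

\subsection{A convex function attached to a null spline}

Let $I$ be an open interval, and let $Z_1,\dots,Z_d$ be finite subsets of $I$.
We call $U:I\to H$ a \emph{null spline} if, for some real numbers $c_{l,z}$,
\begin{equation}\label{null}
U^{(2k)}=\sum_{l=1}^d\sum_{z\in Z_l}c_{l,z}\,a_l\,\delta_z\ \text{ on }I,
\qquad a_l\cdot U=0\ \text{ on }Z_l\quad(1\leq l\leq d).
\end{equation}
Such a function is a piecewise polynomial of class $C^{2k-2}$.
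Its essential property is that $U\cdot U^{(2k)}=0$ as a measure.

For a polynomial $p(\xi,\eta)=\sum p_{ij}\xi^i\eta^j$, write $p[U]=\sum p_{ij}\,U^{(i)}\cdot U^{(j)}$.
By the product rule, differentiating $p[U]$ amounts to multiplying $p$ by $\xi+\eta$.
Define
\[
q(\xi,\eta)=\frac{(-1)^{k-1}}{2}\Big(\sum_{j=0}^{k-1}\xi^{k-1-j}(-\eta)^j\Big)^2,
\qquad Q=q[U].
\]
Since $q$ is homogeneous of degree $2k-2$, the function $Q$ is continuous.

\begin{lemma}\label{Q-lem}
Let $U$ be a null spline on $I$.
\begin{enumerate}
\item[(i)] $Q''=|U^{(k)}|^2$. In particular, $Q$ is convex and continuously differentiable.
\item[(ii)] On any interval where $U^{(k)}=0$, the function $Q$ is a nonnegative constant.
\item[(iii)] Let $J\subset I$ be a bounded open interval on which $|U^{(j)}|\leq B|J|^{k-1-j}$ for $0\leq j\leq k-1$.
Then there is a point $x\in J$ with $|Q(x)|\leq CB^2$.
\end{enumerate}
\end{lemma}

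\begin{proof}
(i) The sum in the definition of $q$ equals $(\xi^k-(-\eta)^k)/(\xi+\eta)$. Therefore
\begin{equation}\label{q-id}
(\xi+\eta)^2q(\xi,\eta)=(\xi\eta)^k-\frac{(-1)^k}{2}\big(\xi^{2k}+\eta^{2k}\big).
\end{equation}
For a mollification $U_\ep$ of $U$, this gives
\[
q[U_\ep]''=|U_\ep^{(k)}|^2-(-1)^k\,U_\ep\cdot U_\ep^{(2k)} .
\]
Let $\ep\to0$.
Then $q[U_\ep]\to Q$ and $U_\ep\to U$ locally uniformly, and $U_\ep^{(k)}\to U^{(k)}$ in $L^2_{\rm loc}$.
The last product converges in distributions to $\sum_{l,z}c_{l,z}\,(a_l\cdot U(z))\,\delta_z$, which vanishes by \eqref{null}.

(ii) Every monomial of $q$ other than $(\xi\eta)^{k-1}$ produces a derivative of order at least $k$.
The coefficient of $(\xi\eta)^{k-1}$ is $k/2$.
Hence $Q=\frac k2|U^{(k-1)}|^2$ on such an interval, and this is constant.

(iii) By \eqref{q-id}, the polynomial $q$ is symmetric.
It is thus of the form $\sum_{i=0}^{k-1}b_i(\xi+\eta)^{2i}(\xi\eta)^{k-1-i}$, with $b_i$ depending only on $k$.
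Let $\varphi$ be a smooth probability density with compact support in $J$, obtained by rescaling a fixed one.
Then $\|\varphi^{(2i)}\|_1\leq C|J|^{-2i}$, and integration by parts yields
\[
\Big|\int\varphi\,Q\,dt\Big|=\Big|\sum_{i=0}^{k-1}b_i\int\varphi^{(2i)}\,|U^{(k-1-i)}|^2\,dt\Big|\leq CB^2 .
\]
The mean value theorem provides $x$.
\end{proof}

\subsection{An inverse inequality}

For a null spline $U$ on $I$ and a bounded open interval $J\subset I$, let
\[
E(J)=\int_J{\rm dist}(t,\partial J)\,|U^{(k)}(t)|^2\,dt .
\]
If $J_1,J_2,\dots$ are disjoint subintervals of $J$, then $\sum_iE(J_i)\leq E(J)$.
For general functions, $E(J)$ does not control the $L^1$ norm of $U^{(k)}$, since the reciprocal of the weight is not integrable.
For null splines it does.

\begin{proposition}\label{inv-prop}
Let $U$ be a null spline on a bounded open interval $I$. Then
\[
\|U^{(k)}\|_{L^1(I)}\leq C\,E(I)^{1/2}.
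\]
\end{proposition}

\begin{proof}
If $U$ is a polynomial of degree less than $2k$, the inequality follows by scaling and the equivalence of norms in finite dimension.
We now use induction on $d$, the case $d=0$ being trivial.

\smallskip\noindent
{\it Step 1: intervals with few knots.}
Let $J\subset I$ be an open interval that contains no point of $Z_l$ for some $l$.
Let $H'$ be the span of the vectors $a_m$ with $m\neq l$.
On $J$, the orthogonal projection of $U$ onto $H'$ is a null spline for these $d-1$ vectors.
The component of $U$ orthogonal to $H'$ is a polynomial of degree less than $2k$.
Hence $\|U^{(k)}\|_{L^1(J)}\leq CE(J)^{1/2}$.

Call an open interval $J\subset I$ \emph{poor} if it contains fewer than $k$ points of $Z_l$ for some $l$.
These points cut $J$ into at most $k$ intervals of the preceding kind. Therefore
\begin{equation}\label{poor}
\|U^{(k)}\|_{L^1(J)}\leq C_1E(J)^{1/2}\qquad\text{for every poor interval }J .
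\end{equation}

\smallskip\noindent
{\it Step 2: division into blocks.}
Let $s_0$ be the left endpoint of $I$.
Given $s_{i-1}$, let $s_i$ be the smallest point of $I$ such that $(s_{i-1},s_i]$ contains at least $k$ points of every $Z_l$.
This procedure stops after $M\geq0$ steps, and we let $s_{M+1}$ be the right endpoint of $I$.
Put $J_i=(s_{i-1},s_i)$ and $E_i=E(J_i)$ for $1\leq i\leq M+1$.
By construction, every $J_i$ is poor.
In view of \eqref{poor}, it suffices to show that
\begin{equation}\label{sum-goal}
\sum_{i=1}^{M+1}E_i^{1/2}\leq C\,E(I)^{1/2}.
\end{equation}

For $i\leq M$, each $a_l\cdot U$ has $k$ zeros in the closure of $J_i$.
Lemma~\ref{zero-lem}, \eqref{poor} and Lemma~\ref{Q-lem}(iii) give a point $x_i\in J_i$ such that $y_i=Q(x_i)$ satisfies
\begin{equation}\label{y-bound}
|y_i|\leq C_2E_i\leq C_2E(I).
\end{equation}

\smallskip\noindent
{\it Step 3: summation.}
The convex function $Q$ extends to a $C^1$ function on the closure of $I$.
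Choose $i_0$ so that $Q$ attains its minimum in the closure of $J_{i_0}$.
For $i>i_0$, the function $Q$ is nondecreasing on $J_i$, and Lemma~\ref{Q-lem}(i) gives
\[
Q(s_i)-Q(s_{i-1})=(s_i-s_{i-1})\,Q'(s_{i-1})+\int_{J_i}(s_i-t)\,|U^{(k)}|^2\,dt\geq E_i .
\]
Thus $y_{i_0+1}\leq\cdots\leq y_M$, and by \eqref{y-bound},
\[
y_{i+1}-y_{i-1}\geq E_i\geq |y_i|/C_2\qquad(i_0+2\leq i\leq M-1).
\]
Lemma~\ref{seq-lem} in the appendix yields $\sum_{i=i_0+1}^{M}|y_i|^{1/2}\leq CE(I)^{1/2}$.
Since $E_i\leq|y_{i-1}|+|y_{i+1}|$ in the displayed range, we obtain
\[
\sum_{i=i_0+2}^{M-1}E_i^{1/2}\leq CE(I)^{1/2}.
\]
For $i<i_0$, the function $Q$ is nonincreasing on $J_i$.
The same argument with the direction reversed bounds the sum over $2\leq i\leq i_0-2$.
At most six indices remain, namely $1$, $i_0-1$, $i_0$, $i_0+1$, $M$ and $M+1$, and each satisfies $E_i\leq E(I)$.
This proves \eqref{sum-goal}.
\end{proof}

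\subsection{Proof of Theorem~\ref{main-thm}}\label{kernel-subsection}

Let $x$ be a point that is not a knot, and let $e\in H$ with $|e|\leq1$.
The \emph{kernel} of $S$ at $(x,e)$ is the unique $g\in S$ such that
\begin{equation}\label{kernel}
\int g\cdot s\,dt=e\cdot s(x)\qquad(s\in S).
\end{equation}

\begin{proposition}\label{kernel-prop}
The kernel satisfies
\[
\int|t-x|\,|g(t)|^2\,dt\leq C,\qquad\|g\|_1\leq C .
\]
\end{proposition}

\begin{proof}
We may assume that $x=0$.
By \eqref{kernel} and Lemma~\ref{prim-lem}(ii), there is a function $U$ with
\[
U^{(k)}=e\,\delta_0-g,\qquad a_l\cdot U=0\ \text{ on }\Delta_l\quad(1\leq l\leq d).
\]
Away from the origin we have $U^{(2k)}=-g^{(k)}$.
Hence $U$ is a null spline on $(0,\infty)$ and on $(-\infty,0)$.
Applying Proposition~\ref{inv-prop} to $(0,R)$ and $(-R,0)$ with $R$ large, we obtain
\[
\|g\|_1\leq C\Big(\int|t|\,|g|^2\,dt\Big)^{1/2}.
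\]
So only the first estimate has to be proved.

We use induction on $d$, starting from the trivial case $d=0$.
If some $\Delta_l$ has fewer than $k$ points, then $\mcs_k(\Delta_l)=\{0\}$.
The elements of $S$ then take values in the span of the other $d-1$ vectors.
Replacing $e$ by its projection onto this span, we can apply the induction hypothesis.

Otherwise, let $r>0$ be the smallest number such that $[-r,r]$ contains at least $k$ points of every $\Delta_l$.

\smallskip\noindent
{\it Step 1: the local kernel.}
Let $S_0\subset S$ be the space \eqref{S-def} formed with the knots $\Delta_l\cap(-r,r)$, and let $g_0$ be its kernel at $(0,e)$.
The function $g_0$ is supported in $[-r,r]$.
By the choice of $r$, one of the restricted sequences has fewer than $k$ points.
Hence, by the case just treated,
\begin{equation}\label{g0}
\int|t|\,|g_0|^2\,dt\leq C,\qquad\|g_0\|_1\leq C .
\end{equation}
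By Lemma~\ref{prim-lem}(ii), we can choose $U_0$ with $U_0^{(k)}=e\,\delta_0-g_0$ such that each $a_l\cdot U_0$ vanishes on $\Delta_l\cap(-r,r)$ and has at least $k$ zeros in $[-r,r]\setminus\{0\}$.
Lemma~\ref{zero-lem} and \eqref{g0} give
\begin{equation}\label{U0}
|U_0^{(j)}|\leq Cr^{k-1-j}\quad\text{a.e.\ on }[-r,r],\qquad0\leq j\leq k-1 .
\end{equation}

\smallskip\noindent
{\it Step 2: the remainder.}
Let $w=g-g_0\in S$. By \eqref{kernel},
\[
\|w\|_2^2=e\cdot w(0)-\int w\cdot g_0\,dt=\int w\cdot dU_0^{(k)} .
\]
Let $\chi$ be a smooth function with values in $[0,1]$ and compact support in $(-r,r)$.
We choose it equal to one on $[-r/2,r/2]$, with $|\chi^{(j)}|\leq Cr^{-j}$ for $j\leq k$.
The function $a_l\cdot(\chi U_0)$ vanishes on the whole of $\Delta_l$.
Therefore Lemma~\ref{prim-lem}(i) gives $\int w\cdot d(\chi U_0)^{(k)}=0$, and so $\|w\|_2^2=\int w\cdot F\,dt$ with
\[
F=\big((1-\chi)U_0\big)^{(k)}=-(1-\chi)\,g_0-\sum_{j=1}^k\binom kj\chi^{(j)}U_0^{(k-j)} .
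\]
The function $F$ is supported in $\{r/2\leq|t|\leq r\}$.
By \eqref{g0}, its first term has squared $L^2$ norm at most $C/r$.
By \eqref{U0}, the other terms are bounded pointwise by $C/r$.
Consequently,
\begin{equation}\label{w-bound}
\|w\|_2^2\leq\|F\|_2^2\leq C/r .
\end{equation}
Combining \eqref{g0} and \eqref{w-bound}, we obtain
\begin{equation}\label{inner}
\int_{-r}^r|t|\,|g|^2\,dt\leq C,\qquad\int_{-r}^r|g|\,dt\leq C .
\end{equation}

\smallskip\noindent
{\it Step 3: the tails.}
Each $a_l\cdot U$ has $k$ zeros in $[-r,r]$.
Lemma~\ref{zero-lem} and \eqref{inner} give $|U^{(j)}|\leq Cr^{k-1-j}$ there for $j<k$.
By Lemma~\ref{Q-lem}(iii), there is a point $x_1\in(0,r)$ with $|Q(x_1)|\leq C$.
To the right of all knots, $Q$ equals a constant $Q_\infty\geq0$ by Lemma~\ref{Q-lem}(ii).
Taylor's formula and Lemma~\ref{Q-lem}(i) now yield
\[
\int_{x_1}^\infty(t-x_1)\,|g|^2\,dt=Q(x_1)-Q_\infty\leq C .
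\]
For $t>r$ we have $t\leq(t-x_1)+r$ and $g(t)=w(t)$. Hence, by \eqref{w-bound},
\[
\int_r^\infty t\,|g|^2\,dt\leq C+r\|w\|_2^2\leq C .
\]
The integral over $(-\infty,-r)$ is estimated in the same way.
Together with \eqref{inner}, this completes the induction.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{main-thm}.}
For $f\in L^\infty$, equation \eqref{kernel} gives
\[
e\cdot(Pf)(x)=\int g\cdot Pf\,dt=\int g\cdot f\,dt .
\]
By Proposition~\ref{kernel-prop}, $\|P\|_\infty\leq C$ for simple knots.

Now approximate general knot sequences by simple ones.
The B-splines converge boundedly and almost everywhere, and their supports stay bounded.
Hence the normal equations converge, and the limiting Gram matrix is invertible.
The projections of $f$ therefore converge almost everywhere, and the bound passes to the limit.

Since $P$ is self-adjoint, the same bound holds for $p=1$.
Interpolation gives the remaining values of $p$.
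\qed

\subsection{Proof of Theorem~\ref{var-thm}}

As in~\cite{ker-pas20}, we first treat fine meshes by perturbation and then return to the given mesh.
By self-adjointness and interpolation, it suffices to consider $p=\infty$.
Let $C_0$ be a constant for which Theorem~\ref{main-thm} holds, both with $d$ components and with one.

Choose $N$ so that the operator norm of $W(t)-W(t')$ is at most $1/(2C_0)$ whenever $|t-t'|\leq1/N$.
Let $\Delta^*$ be obtained from $\Delta$ by raising the multiplicity of each point $j/N$, $0\leq j\leq N$, to $k$ in every component.
Let $\bar W$ be equal to $W(j/N)$ on $[j/N,(j+1)/N)$, and put $\bar P=P^{\bar W}_{\Delta^*}$.
The space $\mcs(\Delta^*)$ is a direct sum over these $N$ intervals.
Theorem~\ref{main-thm} therefore gives $\|\bar P\|_\infty\leq C_0$.

For $s=P^W_{\Delta^*}f$, the normal equations read $\bar P(\bar W^{-1}W(f-s))=0$, that is,
\[
s=\bar Pf+\bar P\big(\bar W^{-1}(W-\bar W)(f-s)\big).
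\]
Hence $\|s\|_\infty\leq C_0\|f\|_\infty+\frac12(\|f\|_\infty+\|s\|_\infty)$, and so $\|P^W_{\Delta^*}\|_\infty\leq2C_0+1$.

We recover $\Delta$ from $\Delta^*$ by deleting at most $dk(N+1)$ knots, one at a time.
The theorem thus follows from the next lemma.

\begin{lemma}
Let $\Delta''$ be obtained from $\Delta'$ by deleting one knot in one component, and let $A=\|P^W_{\Delta'}\|_\infty$.
Then $\|P^W_{\Delta''}\|_\infty\leq A+2\kappa C_0A^2$.
\end{lemma}

\begin{proof}
Let $l$ be the component concerned, and let $e_l$ be the $l$-th unit vector.
We may assume that $\mcs_k(\Delta''_l)$ has codimension one in $\mcs_k(\Delta'_l)$.
Let $\phi$ span its orthogonal complement for the unweighted scalar inner product.
The difference of the two scalar projectors is $u\mapsto\phi\int\phi u\,dt/\|\phi\|_2^2$.
Theorem~\ref{main-thm} with one component therefore gives
\begin{equation}\label{phi}
\|\phi\|_1\|\phi\|_\infty\leq2C_0\|\phi\|_2^2 .
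\end{equation}

Put $\psi=P^W_{\Delta'}(\phi\,W^{-1}e_l)$. Then $\|\psi\|_\infty\leq A\|\phi\|_\infty$, and
\[
\langle\psi,s\rangle_W=\int\phi\,s_l\,dt\qquad(s\in\mcs(\Delta')).
\]
Thus $\psi$ spans the $W$-orthogonal complement of $\mcs(\Delta'')$ in $\mcs(\Delta')$.
Taking $s=\phi e_l$ and using the Cauchy--Schwarz inequality, we find $\langle\psi,\psi\rangle_W\geq\|\phi\|_2^2/\kappa$.
Finally,
\[
P^W_{\Delta''}f=P^W_{\Delta'}f-\frac{\psi}{\langle\psi,\psi\rangle_W}\int\phi\,[P^W_{\Delta'}f]_l\,dt,
\]
and the claim follows from \eqref{phi}.
\end{proof}

\subsection{Proof of Theorem~\ref{order-thm}}

We work on $[0,\infty)$ with spaces of the form \eqref{S-def}, and we choose the linearly independent unit vectors $a_1,\dots,a_d\in\R^d$ below.
The matrix $W$ will be their Gram matrix.
Let $e_1,\dots,e_d$ be the standard basis.
Values at the origin are limits from the right.

A \emph{cluster} is a family $\Gamma=(\Gamma_1,\dots,\Gamma_d)$ of finite multisets in $(0,1]$, where the multiplicities in $\Gamma_l$ are at most $k_l$.
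Let $V(\Gamma)$ be the space \eqref{S-def} in which $\Delta_l$ consists of a $k_l$-fold knot at $0$ followed by $\Gamma_l$.
It is spanned by the functions
\[
a_l\,(\tau-t)_+^{k_l-j},\qquad\tau\in\Gamma_l,\quad 1\leq j\leq\text{multiplicity of }\tau\text{ in }\Gamma_l .
\]
Write $P_V$ for the orthogonal projector onto a space $V$.
Identifying $z\in\R^d$ with a constant function, define a matrix $M(\Gamma)$ by
\[
M(\Gamma)z=z-(P_{V(\Gamma)}z)(0).
\]

\begin{lemma}\label{product-lem}
If $\sup_\Delta\|P\|_\infty<\infty$ over clamped knot sequences, then every finite product of matrices $M(\Gamma)$ has spectral radius at most one.
\end{lemma}

\begin{proof}
For small $\ep>0$, the union $\ep\Gamma\cup\Gamma'$ is a cluster.
Its space is the sum of $V(\Gamma')$ and the dilation of $V(\Gamma)$ by $\ep$.
We apply Lemma~\ref{scale-lem} in the appendix twice.

First, let $\Gamma'_l$ consist of a $k_l$-fold knot at $1$ for every $l$.
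Then $\ep\Gamma\cup\Gamma'$ defines clamped knot sequences.
The projection of $z1_{[0,\ep]}$, evaluated at the origin, converges to $z-M(\Gamma)z$ as $\ep\to0$.
Hence the set of all matrices $M(\Gamma)$ is bounded.

Second, $M(\ep\Gamma\cup\Gamma')\to M(\Gamma)M(\Gamma')$ for any two clusters.
The closure of the set is thus a bounded semigroup, and the claim follows.
\end{proof}

It remains to produce a product with spectral radius greater than one.
After relabelling, we assume $k_1<k_2$ in case (a) and $k_2\geq k_1+2$ in case (b).
Let $a_1=e_1$ and $a_2=\cos\alpha\,e_1+\sin\alpha\,e_2$ with $0<\alpha<\pi/2$.

Fix $p\in[0,1)$ and a small $h>0$.
Take a partition of $[0,1]$ in which $[p,p+h]$ is one cell and all other cells have length at most $h^2$.
Let $\Gamma_1$ consist of its nonzero points, each with multiplicity $k_1$.
The first scalar space is then the space $S_1$ of all piecewise polynomials of degree less than $k_1$ on this partition.
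Let $\Pi$ be the orthogonal projector onto $S_1$.
Let $\Gamma_2$ be a simple or a double knot at $1$, with scalar space $S_2$, and let the other $\Gamma_l$ be empty.
Write $M=M(\Gamma)$.

We have the orthogonal decomposition
\[
V(\Gamma)=e_1S_1\oplus\big\{\cos\alpha\,(\sigma-\Pi\sigma)\,e_1+\sin\alpha\,\sigma\,e_2:\ \sigma\in S_2\big\}.
\]
It follows that $Me_1=0$, that $Me_j=e_j$ for $j\geq3$, and that
\begin{equation}\label{Me2}
Me_2=\big(1-\sin\alpha\,\sigma(0)\big)\,e_2-\cos\alpha\,(\sigma-\Pi\sigma)(0)\,e_1 .
\end{equation}
Here $\sigma\in S_2$ is the solution of
\begin{equation}\label{sigma-eq}
\cos^2\alpha\;A(\sigma,v)+\sin^2\alpha\int_0^1\sigma v\,dt=\sin\alpha\int_0^1v\,dt\qquad(v\in S_2),
\end{equation}
where $A(u,v)=\int_0^1(u-\Pi u)(v-\Pi v)\,dt$.

Let $L$ be the Legendre polynomial of degree $k_1$ on $[0,1]$ with leading coefficient $1/k_1!$, so that $L(0)\neq0$.
For a fixed polynomial $u$, Taylor expansion gives, as $h\to0$,
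\begin{equation}\label{taylor}
(u-\Pi u)(p+hy)=h^{k_1}\big(u^{(k_1)}(p)\,L(y)+O(h)\big)\qquad(0\leq y<1).
\end{equation}
On the other cells, $u-\Pi u=O(h^{2k_1})$. Hence, for fixed polynomials $u$ and $v$,
\begin{equation}\label{A-exp}
A(u,v)=h^{2k_1+1}\big(\|L\|_2^2\,u^{(k_1)}(p)\,v^{(k_1)}(p)+O(h)\big).
\end{equation}

\smallskip\noindent
{\it Case (a).}
Take $p=0$ and a simple knot, so that $S_2$ is spanned by $\phi(t)=(1-t)^{k_2-1}$ on $[0,1]$.
Put $\psi=\phi-\Pi\phi$.
Since $k_1\leq k_2-1$, we have $\phi^{(k_1)}(0)\neq0$.
By \eqref{taylor} and \eqref{A-exp}, the ratio $|\psi(0)|/\|\psi\|_2$ is of exact order $h^{-1/2}$.

Choose $\alpha$ with $\tan\alpha=\|\psi\|_2/\|\phi\|_2$.
Then \eqref{sigma-eq} gives $\sin\alpha\;\sigma=\frac{2k_2-1}{2k_2}\phi$, and \eqref{Me2} becomes
\[
Me_2=\frac1{2k_2}\,e_2+B\,e_1,\qquad B=-\frac{2k_2-1}{2k_2}\,\frac{\|\phi\|_2\,\psi(0)}{\|\psi\|_2}.
\]
Fix $h$ so small that $|B|>3$.

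The cluster that consists only of a $k_3$-fold knot at $1$ in the third component has the matrix $M'=I-a_3a_3^\top$.
For $a_3=(e_1-e_2)/\sqrt2$, the vector $e_1+e_2$ is an eigenvector of $M'M$.
Its eigenvalue is $\frac12(B+\frac1{2k_2})$, which has modulus greater than one.
By continuity, the spectral radius of $M'M$ stays greater than one when $a_3$ is tilted slightly towards $e_3$.
With this $a_3$, and with $a_j=e_j$ for $j\geq4$, the vectors are linearly independent.
Lemma~\ref{product-lem} gives the conclusion.

\smallskip\noindent
{\it Case (b).}
Let $a_j=e_j$ for $j\geq3$, and take a double knot.
Fix $c\in(1-1/k_2,1)$. A basis of $S_2$ is given on $[0,1]$ by
\[
u_0=(1-t)^{k_2-1}-c\,(1-t)^{k_2-2},\qquad u_1=(1-t)^{k_2-1}.
\]
We have $u_0(0)=1-c>0$ and $\int_0^1u_0\,dt=\frac1{k_2}-\frac c{k_2-1}<0$.
Choose
\[
p=1-c\,\frac{k_2-1-k_1}{k_2-1}\in(0,1).
\]
Then $u_0^{(k_1)}(p)=0$ and $u_1^{(k_1)}(p)\neq0$.

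Every nonzero element of $S_2$ is a polynomial of degree at least $k_2-2\geq k_1$ on $[0,1]$.
Hence $A$ is positive definite on $S_2$.
By \eqref{A-exp}, the matrix of $h^{-2k_1-1}A$ in the basis $u_0,u_1$ converges to ${\rm diag}(0,\gamma)$ with $\gamma>0$.
Let $\sigma_*\in S_2$ solve $A(\sigma_*,v)=\int_0^1v\,dt$ for all $v\in S_2$.
By Cramer's rule, a positive multiple of $\sigma_*$ converges to $(\int_0^1u_0\,dt)\,u_0$ as $h\to0$.
We may therefore fix $h$ so that $\sigma_*(0)<0$.

As $\alpha\to0$, the solution of \eqref{sigma-eq} satisfies $\sigma/\sin\alpha\to\sigma_*$.
Thus $1-\sin\alpha\,\sigma(0)>1$ for small $\alpha$.
This number is an eigenvalue of the triangular matrix $M$, and Lemma~\ref{product-lem} applies again.
\qed

\subsection{Proofs of the corollaries in Section~\ref{appl-section}}

\noindent
{\bf Proof of Corollary~\ref{vc-cor}.}
We have
\[
E[(Y-X^\top s(T))^2]=E[\varepsilon^2]+\langle\beta-s,\beta-s\rangle_W,
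\]
so that $\beta_\Delta=P^W_\Delta\beta$.
For every $s\in\mcs(\Delta)$, it follows that $\beta-\beta_\Delta=(I-P^W_\Delta)(\beta-s)$.
Apply Theorem~\ref{var-thm} to a positive multiple of $W$, and minimize over each component of $s$.
\qed

\medskip\noindent
{\bf Proof of Corollary~\ref{cov-cor}.}
Take $k=1$, and let $\Delta_l$ consist of the endpoints of the intervals $I_i^l$.
Given numbers $b_{l,i}\in[-1,1]$, let $f_l=\sum_ib_{l,i}1_{I_i^l}$.
Write the $l$-th component of $P^\Sigma_\Delta(\Sigma^{-1}f)$ as $\sum_ic_{l,i}1_{I_i^l}$.
The normal equations are ${\bf S}c=(b_{l,i}|I_i^l|)_{l,i}$.
Theorem~\ref{main-thm} gives $|c_{l,i}|\leq C\sqrt d/\lambda$.
For a given row, choose $b$ to be the signs of that row of ${\bf S}^{-1}$.
\qed

\appendix
\section{Two auxiliary lemmas}

\begin{lemma}\label{seq-lem}
Let $\theta>0$, and let $y_1\leq\cdots\leq y_n$ satisfy $|y_i|\leq Y$ for all $i$ and $y_{i+1}-y_{i-1}\geq\theta|y_i|$ for $1<i<n$. Then
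\[
\sum_{i=1}^n|y_i|^{1/2}\leq\frac{4\,Y^{1/2}}{1-(1+\theta)^{-1/2}} .
\]
\end{lemma}

\begin{proof}
If $y_{i-1}\geq0$, then $y_{i+1}\geq y_{i-1}+\theta y_i\geq(1+\theta)y_{i-1}$.
If $y_{i+1}\leq0$, then $|y_{i-1}|\geq|y_{i+1}|+\theta|y_i|\geq(1+\theta)|y_{i+1}|$.
Split the terms according to their sign and the parity of the index.
In each of the four groups, the absolute values in decreasing order are bounded by $Y(1+\theta)^{-j}$, $j=0,1,\dots$.
Summing the square roots gives the claim.
\end{proof}

\begin{lemma}\label{scale-lem}
Let $V$ and $V'$ be finite-dimensional spaces of compactly supported piecewise polynomial functions from $[0,\infty)$ to $\R^d$, and let $V_\ep=\{v(\cdot/\ep):v\in V\}$.
Let $z\in\R^d$, let $f$ be bounded with compact support, and put $z'=z-(P_{V'}z)(0)$.
Then, as $\ep\to0$,
\[
\big(P_{V_\ep+V'}(z+f(\cdot/\ep))\big)(0)\to(P_{V'}z)(0)+\big(P_V(z'+f)\big)(0).
\]
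\end{lemma}

\begin{proof}
Write the projection as $v(\cdot/\ep)+v'$ with $v\in V$ and $v'\in V'$.
After a change of variables, the normal equations are
\begin{align*}
\int(v'-z)\cdot w'\,dt+\ep\int\big(v(t)-f(t)\big)\cdot w'(\ep t)\,dt&=0\qquad(w'\in V'),\\
\int\big(v(t)+v'(\ep t)-z-f(t)\big)\cdot w(t)\,dt&=0\qquad(w\in V).
\end{align*}
This is a finite linear system for $(v,v')$ whose coefficients are continuous at $\ep=0$.
At $\ep=0$ it is block triangular with Gram matrices on the diagonal, and hence invertible.
Its solution there is $v'=P_{V'}z$ and $v=P_V(z'+f)$.
The solutions for $\ep>0$ converge to this pair, and evaluation at the origin gives the claim.
\end{proof}

\end{document}
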